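# A speed limit for wave propagation in spatially modulated tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the velocity of reaction-diffusion waves in periodically modulated tubes without reducing the problem to one dimension. An exact balance law yields an upper bound on the front velocity for every smooth tube shape and every ratio of modulation period to front width. The bound has the form of Luther's law with a scale-dependent diffusion constant, which follows from a linear eigenvalue problem. For the Schlögl model it is asymptotically exact for both narrow and wide fronts. We also prove that every periodic modulation strictly slows a front down. Complementary lower bounds confine propagation failure to a finite range of front widths. For sinusoidal tubes we determine how the upper border of this range scales with the bottleneck width. Finally, we extend the speed limit to FitzHugh-Nagumo pulses and pulse trains.

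## I. Introduction

Fronts and pulses carry signals through chemical and biological reaction-diffusion (RD) media. Such media are often confined, as in capillaries, pores, and dendrites, and their walls can delay or stop a wave [1].

Ziepke, Martens, and Engel [2], building on Ref. [3], reduced the RD equation in a weakly modulated tube of period $L$ to a one-dimensional equation with boundary-induced advection. From it they derived an approximate average velocity $c$ by the projection method. In their simulations, $c$ approaches the free velocity $c_0$ for front widths $l\ll L$. It can vanish on an interval of $L/l$, and it saturates at a value set by an effective diffusion constant for $l\gg L$. Their reduction is formal and needs a small wall slope, and the projection method fails for wide fronts.

Rigorous work has established blocking in tubes [4], periodic domains [5], and funnels [6], as well as in heterogeneous FitzHugh-Nagumo systems [7]. Results on the velocity of bistable fronts mainly concern limiting regimes. They cover small periods [8–10], sharp interfaces [11], and an exact phase reduction in one dimension for small or large periods [12].

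Less is known for arbitrary $L/l$. For Fisher-KPP kinetics, where linearization determines the velocity, walls cannot speed up a front [13]. For other kinetics, Ducasse [14] used heat kernel estimates to bound the spreading velocity by $2\sqrt{D\sup_u R(u)/u}\,/\tau$. Here $D$ is the diffusion constant, $R$ the reaction term, and $\tau\ge1$ the tortuosity of the domain. For the fronts of Ref. [2] with threshold $a=0.4$, this expression equals about $4.2\,c_0$.

To our knowledge, even $c\le c_0$ has not been proved for bistable fronts in general tubes. Comparison with a planar front fails, because fronts accelerate where the tube narrows. Nor is deceleration a general effect of heterogeneity, since a periodic drift with zero mean can accelerate a bistable front [10].

In this work, we prove $c<c_0$ for every modulated tube, replace the constant of Ref. [14] by the optimal one, $c\le c_0/\tau$, and derive a finer bound that is exact in both limits of $L/l$. Section II introduces the model, and Sec. III derives the upper bounds. Section IV supplies matching lower bounds. We treat sinusoidal tubes and propagation failure in Sec. V and pulses in Sec. VI, and we conclude in Sec. VII.

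## II. The FitzHugh-Nagumo and Schlögl models

By a tube we mean a connected domain in $\mathbb R^3$ that has a smooth wall, is bounded in the transverse directions, and is invariant under the shift by $L\mathbf e_x$. We assume neither rotational symmetry nor weak modulation. Integrals extend over the tube, and $\langle\cdot\rangle$ is the volume average over one period. The letter $C$ denotes constants independent of time.

The FitzHugh-Nagumo (FHN) model reads

$$u_t=D\Delta u+R(u)-\gamma v,\qquad b\,v_t=u-v+I_i, \tag{1}$$

with $R(u)=u(1-u)(u-a)$ and the no-flux condition $\partial_nu=0$ on the wall. For $\gamma=0$ it reduces to the Schlögl model

$$u_t=D\Delta u+R(u). \tag{2}$$

A straight tube supports the front $U\big((x-c_0t)/\sqrt D\big)$ with $c_0=\sigma\sqrt D$, where

$$U''+\sigma U'+R(U)=0,\qquad U'<0,\qquad U(-\infty)=1,\quad U(\infty)=0. \tag{3}$$

For $0<a<1/2$, the profile, reduced velocity, and front width are

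$$U(\xi)=\frac1{1+e^{\xi/\sqrt2}},\qquad \sigma=\frac{1-2a}{\sqrt2},\qquad l=\sqrt{32D}. \tag{4}$$

Section III applies to any smooth $R$ with $R(0)=R(1)=0$ for which Eq. (3) has a solution with $\sigma>0$. This includes bistable, ignition, and monostable kinetics.

We express the slope of the free front through its concentration, $p(U)=-U'$. Equation (3) then becomes

$$R(u)+p(u)p'(u)=\sigma p(u). \tag{5}$$

The derivative $p'=-U''/U'$ is bounded. Indeed, $y=U''/U'$ solves $y'=-y^2-\sigma y-R'(U)$ on the whole line, and a large value of $|y|$ would force a blow-up at finite $\xi$. We also need the rates

$$F=\max\Big\{\max_{[0,1]}R',\ \frac{\sigma^2}2\Big\},\qquad M=F-\frac{\sigma^2}4. \tag{6}$$

For the Schlögl model, $M=\frac14-\frac1{24}(1-2a)^2$.

Initially, $0\le u\le1$, with $u=1$ far to the left and $u=0$ far to the right. We define the front position and the lower and upper average velocities by

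$$x_f(t)=\sup\{x:\ u(\mathbf r,t)\ge\tfrac12\},\qquad \underline c=\liminf_{t\to\infty}\frac{x_f}t,\qquad \overline c=\limsup_{t\to\infty}\frac{x_f}t. \tag{7}$$

We do not assume that a pulsating front exists.

For $t\ge1$, the solution and its derivatives are bounded. They also decay faster than any exponential as $x\to\infty$, locally uniformly in $t$. To see this, take $\varphi=\min(\lambda x,n-\lambda x)$ with any $\lambda>0$. Then

$$\frac{d}{dt}\int e^\varphi u^2\le\Big(2F+\frac{D\lambda^2}2\Big)\int e^\varphi u^2.$$

Letting $n\to\infty$ and using local parabolic estimates gives the decay. It justifies all integrations by parts below.

## III. Analytic bounds

Exponentially weighted energies are a classical tool for fronts in straight cylinders [15,16], where the dynamics in the co-moving frame is a gradient flow. A modulated wall destroys this structure. We therefore stay in the laboratory frame and use a different, positive energy density. Lipschitz exponents in the weight come from Davies' method for heat kernels [17]. The use of $p$ to measure deviations from the free profile is related to the shape defect function of Ref. [18].

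### A. An exact balance law

Let $Y(\mathbf r)$ be a Lipschitz function such that $Y-x$ is periodic. For $\kappa>0$, put

$$w=e^{\kappa Y-\sigma^2t},\qquad \mathcal E(t)=\int w\,\big[D|\nabla u|^2+p(u)^2\big]. \tag{8}$$

We differentiate in time and integrate $w\nabla u\cdot\nabla u_t$ by parts. The wall does not contribute because $\partial_nu=0$. Inserting $D\Delta u=u_t-R$ and Eq. (5) gives

$$\dot{\mathcal E}=-\int w\,\big[\sigma^2D|\nabla u|^2+\sigma^2p^2+2u_t^2+2D\kappa u_t\nabla Y\cdot\nabla u-2\sigma pu_t\big].$$

Completing two squares, we obtain

$$\dot{\mathcal E}=-\int w\Big[D\Big|\sigma\nabla u+\frac\kappa\sigma u_t\nabla Y\Big|^2+(u_t-\sigma p)^2+\Big(1-\frac{D\kappa^2}{\sigma^2}|\nabla Y|^2\Big)u_t^2\Big]. \tag{9}$$

For $Y=x$ and $\kappa=c_0/D$ the last term vanishes, so $\mathcal E$ is nonincreasing in every tube. The first square then measures the deviation from rigid translation at velocity $c_0$. The second measures the deviation from the time course of a free front.

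A bound on $\mathcal E$ controls the front position. Suppose $\mathcal E(t)\le Ce^{-\eta t}$ for $t\ge1$, with $0\le\eta<\sigma^2$. If $u(\mathbf r,t)\ge1/2$ at a point with large $x$, then $u(\mathbf r,t')=1/2$ at some time $t'\in[1,t]$. Since $\nabla u$ is bounded, $p(u)$ exceeds a positive constant at that time on a neighborhood of $\mathbf r$ of fixed volume. Hence $e^{\kappa x-\sigma^2t'}\le C\mathcal E(t')$, and

$$\kappa\,x_f(t)\le(\sigma^2-\eta)\,t+C. \tag{10}$$

In particular, $x_f(t)\le c_0t+C$.

### B. A scale-dependent diffusion constant

The last term of Eq. (9) need not have a sign at every point. We call $(Y,A,B)$, with $A>0$ and $B\ge0$, *admissible* if

$$\int|\nabla Y|^2z^2\le A\int z^2+B\int|\nabla z|^2\qquad\text{for all }z\in H^1. \tag{11}$$

This condition involves only the geometry. We apply it to $z=\sqrt w\,u_t$.

The rate $u_t$ obeys $u_{tt}=D\Delta u_t+R'(u)u_t$ with no-flux conditions. Using $\nabla(wu_t)\cdot\nabla u_t=|\nabla z|^2-\kappa^2|\nabla Y|^2z^2/4$, we find

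$$\frac d{dt}\int z^2\le\int\Big[\Big(2F-\sigma^2+\frac{D\kappa^2}2|\nabla Y|^2\Big)z^2-2D|\nabla z|^2\Big]. \tag{12}$$

Now choose

$$\Lambda=DA+B\Big(F-\frac{\sigma^2}2\Big)>0,\qquad \alpha=\frac B{2\Lambda},\qquad \kappa^2=\frac{\sigma^2}{DA+MB}.$$

These values satisfy $D\kappa^2(\sigma^{-2}+\alpha/2)=D/\Lambda$ and $1-\alpha(2F-\sigma^2)=DA/\Lambda$. Dropping the two squares in Eq. (9) and adding $\alpha$ times Eq. (12) gives

$$\frac d{dt}\Big(\mathcal E+\alpha\int z^2\Big)\le\frac D\Lambda\int\big(|\nabla Y|^2z^2-Az^2-B|\nabla z|^2\big)\le0.$$

Thus $\mathcal E$ is bounded, and Eq. (10) yields

$$\overline c\le\sigma\sqrt{DA+MB}. \tag{13}$$

The optimization over admissible triples can be carried out exactly. For each $\lambda>0$, the Krein-Rutman theorem provides positive functions $h_\pm$ with

$$\Delta h_\pm=k(\lambda)h_\pm,\qquad \partial_nh_\pm=0,\qquad e^{\mp\lambda x}h_\pm\ \text{periodic}. \tag{14}$$

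This is the principal eigenvalue problem of Ref. [13]. Green's identity on one period shows that both signs give the same eigenvalue.

Write $\ln h_\pm=m\pm\lambda Y$, so that $m$ and $Y-x$ are periodic. This splitting also underlies Nadin's variational formula for $k$ [19]. Averaging the two equations $\Delta\ln h_\pm+|\nabla\ln h_\pm|^2=k$ gives

$$\Delta m+|\nabla m|^2+\lambda^2|\nabla Y|^2=k,\qquad\partial_nm=0.$$

The period average shows that $k>0$. Multiplying by $z^2$ and integrating, we get

$$\lambda^2\int|\nabla Y|^2z^2=k\int z^2+\int|\nabla z|^2-\int|\nabla z-z\nabla m|^2.$$

Therefore $(Y,k/\lambda^2,1/\lambda^2)$ is admissible.

No other triple does better. Take any admissible triple, increasing $B$ slightly if it is zero. Put $\lambda=B^{-1/2}$ and $z=e^{-\lambda Y}h_+$. This $z$ is periodic, and cutting it off after many periods shows that Eq. (11) holds for period averages. Multiplying Eq. (14) by $e^{-2\lambda Y}h_+$ gives

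$$k\langle z^2\rangle=\lambda^2\langle|\nabla Y|^2z^2\rangle-\langle|\nabla z|^2\rangle\le\lambda^2A\langle z^2\rangle.$$

Hence $(Dk+M)/\lambda^2\le DA+MB$.

We arrive at our main result. **For every periodic tube and every $D>0$,**

$$\boxed{\ \overline c\le c_*:=\sigma\sqrt{D_*},\qquad D_*=\inf_{\lambda>0}\frac{D\,k(\lambda)+M}{\lambda^2}\ } \tag{15}$$

**and $D_*\le DA+MB$ for every admissible triple.**

Two triples make this bound explicit. For the first, define the tortuosity $\tau$ as the infimum of $|\Gamma|/(nL)$ over all $n\ge1$ and all curves $\Gamma$ in the tube that join a point to its translate by $nL\mathbf e_x$. Fix a point $\mathbf r_0$, measure distances inside the tube, and put

$$Y(\mathbf r)=\inf_{n\in\mathbb Z}\big[nL+\tau^{-1}\operatorname{dist}(\mathbf r,\mathbf r_0+nL\mathbf e_x)\big]. \tag{16}$$

The infimum is finite by the definition of $\tau$. Moreover, $Y-x$ is periodic and $|\nabla Y|\le1/\tau$. Thus $(Y,\tau^{-2},0)$ is admissible, and

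$$\overline c\le c_*\le c_0/\tau. \tag{17}$$

The case $B=0$ needs no periodicity. In any uniformly smooth domain, for compactly supported initial data, one may take $Y$ in Eq. (8) to be the interior distance from the support. The argument of Sec. III A then shows that the set $\{u\ge1/2\}$ stays within distance $c_0t+C$ of it.

For the second triple, let $Y$ be the harmonic coordinate and $\zeta_2$ a periodic corrector:

$$\Delta Y=0,\qquad d=\langle|\nabla Y|^2\rangle,\qquad \Delta\zeta_2=d-|\nabla Y|^2,\qquad \partial_nY=\partial_n\zeta_2=0. \tag{18}$$

The exact effective diffusion constant of the tube is $D_{\rm eff}=Dd$. With $K=\max|\nabla\zeta_2|$ and any $\theta>0$,

$$\int(|\nabla Y|^2-d)z^2=2\int z\nabla z\cdot\nabla\zeta_2\le K\int\big(\theta z^2+\theta^{-1}|\nabla z|^2\big).$$

The choice $\theta=\sqrt{M/D}$ gives

$$D_*\le D_{\rm eff}+2K\sqrt{MD}. \tag{19}$$

### C. Every modulation slows the front

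Assume that the tube is not a straight cylinder, so that the component $n_x$ of the wall normal does not vanish identically. Rescale lengths to make $D=1$, and take $w=e^{\sigma x-\sigma^2t}$. Put

$$\mathbf S=\nabla u+p\,\mathbf e_x,\qquad N=u_t-\sigma p,\qquad \mathcal I=\int wp^2.$$

Equation (9) reads $\dot{\mathcal E}=-\mathcal D$ with $\mathcal D=\int w(|\sigma\mathbf S+N\mathbf e_x|^2+N^2)$. Consequently,

$$\int w(|\mathbf S|^2+N^2)\le C\mathcal D,\qquad \mathcal E\le3\mathcal I+C\mathcal D.$$

Below, $\simeq$ denotes equality up to an error of at most

$$C\int w\,(p|N|+p|\mathbf S|+|\mathbf S|^2)\le C\big(\sqrt{\mathcal{I}\mathcal{D}}+\mathcal D\big).$$

Choose a smooth periodic $\chi$ that is proportional to $n_x$ on the wall. By the divergence theorem it can be normalized to $\langle\chi_x\rangle=1$. There is then a periodic $\psi$ with $\Delta\psi=\chi_x-1$ and $\partial_n\psi=0$.

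We multiply $\Delta u=N+pp'$ by $\chi wp$, integrate by parts, and insert $\nabla u=\mathbf S-p\,\mathbf e_x$. Since $p'$ is bounded, this gives

$$\int wp^2\chi_x\simeq\int wp^2\chi\,(2p'-\sigma).$$

Integrating $wp^2\Delta\psi$ by parts gives

$$\int wp^2(\chi_x-1)\simeq\int wp^2\psi_x\,(2p'-\sigma).$$

For $\mathcal G=\sigma^{-1}\int wp^2(\chi-\psi_x)$, the relation $u_t=\sigma p+N$ and the last two formulas imply

$$\dot{\mathcal G}\simeq\int wp^2(\chi-\psi_x)(2p'-\sigma)\simeq\mathcal I.$$

It follows that $\dot{\mathcal G}\ge\mathcal I/2-C\mathcal D\ge\mathcal E/6-C\mathcal D$, while $|\mathcal G|\le C\mathcal E$. For small $\epsilon>0$, the functional $\mathcal E-\epsilon\mathcal G$ therefore lies between $\mathcal E/2$ and $2\mathcal E$, and its derivative is at most $-\epsilon\mathcal E/6$. Hence $\mathcal E\le Ce^{-\epsilon t/12}$, and Eq. (10) gives

$$\boxed{\ \overline c<c_0\quad\text{for every periodic tube other than a straight cylinder.}\ } \tag{20}$$

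## IV. Comparison approach

We now return to the Schlögl model and show that Eq. (15) is exact in both limits. The tools of this section are standard: corrector expansions [9,10] and sliding radial subsolutions [5,20].

Let $\mathcal N[W]=W_t-D\Delta W-R(W)$. For $0<W<1$ and $0<q<1$, define the truncation $W_q=\max\{0,(W-q)/(1-q)\}$. Where $W\ge q$ we have $0\le W-W_q\le q$, and therefore

$$(1-q)R(W_q)=(1-W)W_q(W_q-a)\ge R(W)-2qW(1-W).$$

Thus $W_q$ is a subsolution provided that

$$\mathcal N[W]\le-2qW(1-W)\quad\text{and}\quad\partial_nW\le0\qquad\text{wherever }W\ge q. \tag{21}$$

We shall use $|U'|=U(1-U)/\sqrt2$, $U''+R(U)=\sigma|U'|$, and $|U^{(j)}|\le C_j|U'|$ for $j\ge1$.

### A. Wide fronts

Take $Y$ and $\zeta_2$ from Eq. (18). Since $\langle\nabla\zeta_2\cdot\nabla Y\rangle=0$, there is a periodic $\zeta_3$ with $\Delta\zeta_3=-2\nabla\zeta_2\cdot\nabla Y$ and $\partial_n\zeta_3=0$. With $\mu=D_{\rm eff}^{-1/2}$, put

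$$W=U(\xi)+\mu^2\zeta_2U''(\xi)+\mu^3\zeta_3U'''(\xi),\qquad\xi=\mu(Y-Vt)+\xi_0.$$

Then $\partial_nW=0$. For small $\mu$, we have $0<W<1$ and $W(1-W)\le C|U'|$. The correctors give $\Delta W=\mu^2d\,U''+O(\mu^4)|U'|$. For $|\mu V|\le1$ we obtain

$$\mathcal N[W]=\big(\mu V-\sigma+O(\mu^2)\big)|U'|.$$

Equation (21) holds with $q=\mu^2$ and $\mu V=\sigma-C\mu^2$. For large $\xi_0$, the function $W_q$ lies below the initial data, so $\underline c\ge V$. The same argument for $1-u$ and $1-W$, with $a$ replaced by $1-a$, gives the opposite estimate. For large $D$,

$$\sigma\sqrt{D_{\rm eff}}-\frac C{\sqrt D}\le\underline c\le\overline c\le\sigma\sqrt{D_{\rm eff}}+\frac C{\sqrt D}, \tag{22}$$

where $C$ depends only on the tube.

### B. Narrow fronts

Let a center $\mathbf r_c(t)$ move with speed $V>0$, and write $s=|\mathbf r-\mathbf r_c|$. For a radius $r_b$ and $s_0=3r_b/4$, put

$$W=U\big(h(s)/\sqrt D\big),\qquad h(s)=\begin{cases}(s^2-s_0^2)/(2s_0),&s\le s_0,\\ s-s_0,&s\ge s_0.\end{cases}$$

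We have $0\le h'\le1$ and $\Delta h\le4/r_b$. Wherever $h'<1$, the argument of $U$ is negative, so $U''\le0$. It follows that

$$\mathcal N[W]\le\big(V-c_0+4D/r_b\big)\,|U'|/\sqrt D.$$

Choose $q=U\big(r_b/(4\sqrt D)\big)\le e^{-r_b/l}$, so that $W_q$ is supported in $s\le r_b$. The first condition in Eq. (21) holds for

$$V=c_0\Big[1-\frac{l/r_b+4e^{-r_b/l}}{1-2a}\Big]. \tag{23}$$

If this $V$ is positive, then $q<1/4$ and $W_q>1/2$ at the center.

Define $\tau(r_b)$ like $\tau$, but with curves that keep a distance $r_b$ from the wall. Let the center follow such a curve, continued periodically, starting far to the left. Comparison gives $\underline c\ge V/\tau(r_b)$. Since $\tau(r_b)\to\tau$ as $r_b\to0$, we can let first $l\to0$ and then $r_b\to0$.

Combining these bounds with Eqs. (17), (19), and (22), we find for every fixed tube

$$\boxed{\ \frac{\underline c}{c_0},\ \frac{\overline c}{c_0},\ \frac{c_*}{c_0}\ \longrightarrow\ \begin{cases}1/\tau,&L/l\to\infty,\\ \sqrt{D_{\rm eff}/D},&L/l\to0.\end{cases}\ } \tag{24}$$

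In particular, the constant in Eq. (17) is optimal for every tube. Moreover, propagation failure, meaning that $x_f$ stays bounded above, is confined to a compact range of $L/l$ in $(0,\infty)$.

## V. Fronts in sinusoidally modulated tubes

Consider a rotationally symmetric tube $\rho<\Omega(x)$ with cross section $Q=\pi\Omega^2$. It contains its axis, so $\tau=1$. Equation (24) therefore proves the return to $c_0$ observed in Ref. [2].

The Lifson-Jackson value [21] is $d_{\rm LJ}=1/(\langle Q\rangle_L\langle Q^{-1}\rangle_L)$, where $\langle\cdot\rangle_L$ is the average over $x$. It approximates $D_{\rm eff}/D$ only for small slopes, but it enters a rigorous bound at any slope.

Define $Y(x)$ and $Z(x)$ by $Y'=Q^{-1}/\langle Q^{-1}\rangle_L$ and $Z'=Q/\langle Q\rangle_L$. Both increase by $L$ per period, so the constants can be chosen with $|Y-Z|\le L/2$. The field

$$\mathbf J=Y'(Y-Z)\big(\mathbf e_x+\rho\,\Omega'\Omega^{-1}\mathbf e_\rho\big)$$

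is tangent to the wall and satisfies $\nabla\cdot\mathbf J=Y'^2-d_{\rm LJ}$. Also $|\mathbf J|\le GY'$ with $G=\frac L2\sqrt{1+\max\Omega'^2}$. For $0<\theta<1$,

$$\int(Y'^2-d_{\rm LJ})z^2=-2\int z\,\mathbf J\cdot\nabla z\le\theta\int Y'^2z^2+\frac{G^2}\theta\int|\nabla z|^2.$$

Hence $A=d_{\rm LJ}/(1-\theta)$ and $B=G^2/[\theta(1-\theta)]$ are admissible. In Eq. (13) we use $M/D\le8/l^2$ and set $g=\sqrt8\,G/l$ and $\theta=g/(g+\sqrt{d_{\rm LJ}+g^2})$. The result is

$$\frac{\overline c}{c_0}\le\sqrt{d_{\rm LJ}+g^2}+g,\qquad g=\frac Ll\sqrt{2\,(1+\max\Omega'^2)}. \tag{25}$$

For a lower bound, put $\beta=\max|\Omega'|/\Omega$ and move the ball of Sec. IV B along the axis with $r_b=1/\beta$. The ball may now intersect the wall. There, $\partial_ns$ has the sign of $\Omega-(x-x_c)\Omega'\ge0$, so $\partial_nW\le0$ still holds. Since $4e^{-1/y}\le\frac32y$ for $y>0$, Eq. (23) gives

$$\frac{\underline c}{c_0}\ge1-\frac{5\beta l}{2(1-2a)} \tag{26}$$

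whenever the right-hand side is positive.

Up to a shift, the profile of Ref. [2] is $\Omega=\delta+(1-\delta)\sin^2(\pi x/L)$. For it,

$$d_{\rm LJ}=\frac{16\,\delta^{3/2}}{(3\delta^2+2\delta+3)(1+\delta)},\qquad\max|\Omega'|=\frac{\pi(1-\delta)}L,\qquad\beta=\frac{\pi(1-\delta)}{L\sqrt\delta}.$$

Equation (26) shows that **fronts propagate whenever**

$$\frac Ll\ge\frac8{(1-2a)\sqrt\delta}. \tag{27}$$

To show that failure does occur in this tube, we use a radial barrier, in the spirit of Refs. [4,6]. Place $x=0$ at a bottleneck ahead of the initial front, and let $s=|\mathbf r|$. Assume $\sqrt\delta\le\min(a/64,L/11)$, and put

$$s_1=2L\sqrt\delta,\qquad s_m=4s_1/a,\qquad s_2=L/4.$$

Then $s_m\le s_2/2$.

Wall points with $0\le x<L\sqrt\delta$ have $\Omega<11\delta\le L\sqrt\delta$, and hence $s<s_1$. For $L\sqrt\delta\le x\le L/4$ and $y=\pi x/L$,

$$x\Omega'-\Omega=(1-\delta)(2y\cot y-1)\sin^2y-\delta\ge(1-\delta)\Big(\frac\pi2-1\Big)\frac{8x^2}{L^2}-\delta\ge0.$$

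Every decreasing function $W(s)$ therefore satisfies $\partial_nW\ge0$ on the part of the wall with $x>0$ and $s_1\le s\le s_2$. We take

$$W(s)=\frac a4+\int_s^{s_2}\frac{j(s')}{s'^2}\,ds',\qquad j(s)=\begin{cases}s_1\,(1+s^3/s_m^3),&s\le s_m,\\[2pt] 2s_1\,\dfrac{s_2^3-s^3}{s_2^3-s_m^3},&s\ge s_m.\end{cases}$$

This function has $W(s_1)\ge1$, $W'(s_2)=0$, and $-\Delta W=j'/s^2$. It is a stationary supersolution under two conditions.

- On $[s_1,s_m]$ we use $R\le4/27$. It suffices that $3Ds_1/s_m^3\ge4/27$.
- On $[s_m,s_2]$ we have $a/4\le W\le3a/4$, so $R(W)\le-a^2/9$. It suffices that $6Ds_1\le\frac{a^2}9\cdot\frac78s_2^3$.

Extend $\min(1,W)$ by $1$ where $x\le0$ or $s\le s_1$, and by $a/4$ where $x>0$ and $s\ge s_2$. This supersolution lies above the initial data and bounds $x_f$. Inserting $D=l^2/32$ into the two conditions, we find that **propagation fails whenever**

$$\frac{16\,\delta^{1/4}}a\le\frac Ll\le\frac{a^{3/2}}{21\sqrt\delta}. \tag{28}$$

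This interval is nonempty for small $\delta$. By Eqs. (27) and (28), the upper border of the failure range is of order $\delta^{-1/2}$ as $\delta\to0$, at fixed $L$ and $a$. The constants are not optimized, and Eq. (28) does not reach the moderate values of $\delta$ simulated in Ref. [2].

## VI. Results for pulses and pulse trains

The balance law does not use the comparison principle, so it extends to Eq. (1). Let $(u^*,v^*)$ be the rest state. Assume that $R(u)-\gamma v^*$ has three zeros $u^*<u_2<u_3$, and that

$$\sigma=(u^*+u_3-2u_2)/\sqrt2>0.$$

Then $c_F=\sigma\sqrt D$ is the front velocity with the inhibitor frozen at rest. In the excitable regime it is also the limiting velocity of the free fast pulse as $b\to\infty$ [22]. The polynomial $p=(u-u^*)(u_3-u)/\sqrt2$ satisfies $R-\gamma v^*+pp'=\sigma p$ for all real $u$.

We admit any initial data that are bounded, have bounded derivatives, and equal the rest state far to the right. They may contain any number of pulses. Solutions remain bounded because Eq. (1) has arbitrarily large invariant rectangles [23]. Parabolic estimates then bound $\nabla u$. With $\tilde u=u-u^*$ and $\tilde v=v-v^*$, the decay argument of Sec. II applies to $\tilde u^2+\tilde v^2$. We define the leading edge $x_f$ by a fixed level in $(u^*,u_3)$.

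The inhibitor adds the term $-2\gamma\int w\tilde vu_t$ to Eq. (9). To absorb it, we introduce

$$H=\gamma\Big(b\sigma^2\tilde v^2+\frac{\tilde u^2}{b\sigma^2}\Big)\ge0,\qquad X=\tilde u-b\sigma^2\tilde v,\qquad\nu=\frac\gamma{b\sigma^4}.$$

Using $b\tilde v_t=\tilde u-\tilde v$, we obtain

$$H_t-\sigma^2H-2\gamma\tilde vu_t=-2\gamma\sigma^2\tilde v^2-\frac\gamma bX^2+\frac{2\gamma}{b\sigma^2}Xu_t\le\nu u_t^2.$$

Therefore

$$\frac d{dt}\Big(\mathcal E+\int wH\Big)\le-\int w\Big(1-\nu-\frac{D\kappa^2}{\sigma^2}|\nabla Y|^2\Big)u_t^2.$$

For $\nu<1$, take $Y$ from Eq. (16) and $D\kappa^2=\sigma^2\tau^2(1-\nu)$. The right-hand side is then nonpositive, and Eq. (10) gives

$$\boxed{\ \overline c\le\frac{c_F}{\tau\sqrt{1-\nu}}\ } \tag{29}$$

Reference [2] uses $a=0.4$, $b=100$, $\gamma=0.125$, and $I_i=-0.3$. The lowest homogeneous state is then $u^*\approx0.093$, with $u_2\approx0.268$ and $u_3\approx1.039$. This gives $\sigma\approx0.421$ and $\nu\approx0.04$. No pulse or pulse train can invade this state faster than about $1.02\,c_F$, whatever the tube shape and the diffusion constant.

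## VII. Conclusion

We have derived an exact balance law for RD waves confined by impermeable walls. It shows that the local acceleration of a front in the narrowing parts of a periodic tube never compensates for the delay elsewhere.

The resulting bound, Eq. (15), holds for all tube shapes and all values of $L/l$. For the Schlögl model it reproduces both limiting velocities, which are set by the tortuosity and by the exact effective diffusion constant. Together with the comparison estimates, it establishes in three dimensions the two limits and the bounded range of propagation failure reported in Ref. [2].

Several questions remain open. The ratio $c_*/c_0$ is monotone in $L/l$, so it does not describe the velocity minimum between the two limits. We have not shown that the failure range is a single interval, nor determined the scaling of its lower border. For pulses, Eq. (29) compares with $c_F$, and we do not know whether the free pulse velocity itself is an upper bound at finite $b$.
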